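\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\S{\mathbb{S}}
\newcommand\calE{\mathcal{E}}
\newcommand{\dHe}{\dot{H}^1_{e}}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Equivariant Schr\"odinger maps]{Equivariant Schr\"odinger maps without concentration compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru, Ionescu, Kenig and Tataru that $1$-equivariant Schr\"odinger maps from $\R^{2+1}$ into $\S^2$ with energy below $4\pi$ exist globally and scatter. The proof is a direct a priori estimate, and it gives an explicit bound for the scattering norm.
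\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem for Schr\"odinger maps $u:\R\times\R^2\to\S^2\subset\R^3$,
\begin{equation}\label{SM}
u_t=u\times\Delta u,\qquad u(0)=u_0 .
\end{equation}
The flow preserves the energy
\[
E(u)=\frac12\int_{\R^2}|\nabla u|^2dx .
\]
The problem is energy critical, since passing from $u(t,x)$ to $u(\lambda^2t,\lambda x)$ changes neither the equation nor the energy.

Classical solutions exist for short times by \cite{SSB} and \cite{Mc}. We need this in the following form, where $u\in\dot H^1\cap\dot H^3$ means that $\nabla u\in H^2(\R^2)$.

\begin{theo}[McGahagan, \cite{Mc}]\label{local}
For each map $u_0\in\dot H^1\cap\dot H^3$ there is a $T>0$ for which \eqref{SM} has exactly one solution in $L^\infty([0,T];\dot H^1\cap\dot H^3)$.
\end{theo}

Solutions of small energy are global; see \cite{CSU} for symmetric data and \cite{BIKT1} for general data. Among the large solutions are the stationary ones, the harmonic maps. The least energy of a nonconstant harmonic map is $4\pi$.

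Identifying $\R^3$ with $\C\times\R$, we call a map \emph{$1$-equivariant} if in polar coordinates it has the form
\[
u(r,\theta)=\big(e^{i\theta}w(r),u_3(r)\big).
\]
If $E(u)<4\pi$, such a map tends to one and the same pole as $r\to0$ and as $r\to\infty$, see subsection \ref{frame}. The symmetry $(w,u_3)\to(\bar w,-u_3)$ of the equation exchanges the poles, so we work with the north pole throughout. For $0<\delta<1$ we set
\[
\calE_\delta=\{u\ \text{is $1$-equivariant}:\ u_3(\infty)=1,\ E(u)\le4\pi(1-\delta)\}.
\]
Our goal is a new proof of the following result.

\begin{theo}\label{MT}
i) If $u_0\in\calE_\delta\cap\dot H^3$, then \eqref{SM} has a unique global solution $u\in L^\infty(\R;\dot H^1\cap\dot H^3)$. It satisfies
\begin{equation}\label{explicit}
\|\nabla u\|_{L^4(\R\times\R^2)}\le\exp\exp(C\delta^{-2})
\end{equation}
with an absolute constant $C$. The components $\psi^\pm$ of $\nabla u$ in the Coulomb frame scatter: $e^{-itH^\pm}\psi^\pm(t)$ converges in $L^2$ as $t\to+\infty$ and as $t\to-\infty$, where $H^+=\Delta$ and $H^-=\Delta-4r^{-2}$.

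ii) Any two such solutions satisfy
\begin{equation}\label{Lip}
\sup_{t\in\R}\|u(t)-\tilde u(t)\|_{\dot H^1}\le C_\delta\|u_0-\tilde u_0\|_{\dot H^1}.
\end{equation}
Each $u_0\in\calE_\delta$ generates a global solution $u\in L^\infty(\R;\dot H^1)$, which is the unique limit of the solutions in i).
\end{theo}

The fields $\psi^\pm$ are defined in \eqref{fields}. Apart from the explicit form of the bound \eqref{explicit}, Theorem \ref{MT} is due to Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT2}. They treated the hyperbolic target in \cite{BIKT3}, and radial maps were studied by Gustafson and Koo \cite{GK}. Just above the energy $4\pi$ there are equivariant solutions which blow up, see Merle, Rapha\"el and Rodnianski \cite{MRR} and Perelman \cite{Pe}. Without symmetry, the recent preprints of Wei \cite{We} and of Chung and Han \cite{CH} exhibit solutions below $4\pi$ which do not scatter.

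The only earlier proof that we know is the one in \cite{BIKT2}, which follows the concentration compactness method of Kenig and Merle. It builds a minimal counterexample from a profile decomposition, and excludes it by virial identities. Since $\psi^+$ and $\psi^-$ are tied by a nonlinear constraint, that proof also has to propagate the constraint, impose it on the profiles, and reconstruct maps from their fields.

Here we estimate a given classical solution, and none of these constructions is needed. We cut time into intervals $J$ on which $\psi^-$ has a fixed small $L^4$ norm, and count them in three steps.
\begin{enumerate}
\item With a bounded number of exceptions, each $J$ carries a definite amount of energy, on average in time, in the region $r\les|J|^{1/2}$. Unions of consecutive unexceptional intervals inherit this property.
\item By a virial inequality, this property forces a definite amount of the mass $1-u_3$ to be present at the scale $|J|^{1/2}$ at \emph{every} time of $J$.
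\item A run of $2^n$ unexceptional intervals then produces mass at $n$ different scales at a single time. The energy limits $n$.
\end{enumerate}

This scheme is the one Bourgain \cite{Bo} devised for the radial energy critical NLS, in the form given to it by Tao \cite{Ta}; see also Grillakis \cite{Gr}. In particular, the exceptional intervals and the splitting of the Duhamel integral in step (1) are taken from \cite{Ta}. There the distant past is controlled by the conserved energy and the dispersive estimate in dimensions three and higher. For $\psi^-$ we control only the $L^2$ norm, which does not even make the nonlinearity integrable. The ingredient we add is Lemma \ref{ext}, a Strichartz bound away from the origin which depends only on this norm. Its proof uses incoming and outgoing waves, an idea which goes back to Enss \cite{En} and was applied to the mass critical NLS by Killip, Tao and Visan \cite{KTV}. A different way of avoiding profile decompositions, based on a modified energy, was recently proposed by Wang \cite{Wa} for the defocusing cubic NLS.

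The algebra that we use is known, and is rederived for completeness. The gauge comes from Chang, Shatah and Uhlenbeck \cite{CSU}, and we write it in a stereographic chart as in \cite{NSU}. The system for $\psi^\pm$, its cubic estimate, and the mass and momentum identities are those of \cite{BIKT2}; the identities go back to Grillakis and Stefanopoulos \cite{GS}. We propagate the $\dot H^3$ norm by differentiating in time, a device of Kato \cite{Ka}, and this removes the need for higher order estimates on the gauge. Besides textbook inequalities, the only results quoted are Theorem \ref{local} and the linear estimates \eqref{str2} and \eqref{str1}. As in \cite{BIKT2}, the virial argument uses the sign of $u_3$, so we make no claim about degree zero maps with energy between $4\pi$ and $8\pi$.

\subsection{Definitions and notations}

Lebesgue norms of functions of $r$ refer to the measure $rdr$ unless another one is displayed, and $L^p(J)$ stands for $L^p(J\times(0,\infty);rdrdt)$. On such functions $\Delta=\partial_r^2+r^{-1}\partial_r$. Implicit constants are absolute unless a subscript says otherwise. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and write $\chi_R(r)=\chi(r/R)$.

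The space $\dHe$ has the norm $\|f\|_{\dHe}^2=\|f_r\|_{L^2}^2+\|f/r\|_{L^2}^2$. In the variable $\log r$ it is $H^1(\R)$. Thus it embeds in $L^\infty$, its elements are continuous and vanish at $0$ and $\infty$, and $C_c^\infty(0,\infty)$ is dense in it. Composition with a smooth function vanishing at $0$ is Lipschitz on its bounded sets.

Substituting $s=\lambda r$ and using Minkowski's inequality gives Hardy's inequalities
\begin{equation}\label{hardy}
\Big\|\int_r^\infty f(s)\frac{ds}s\Big\|_{L^p}+\Big\|\frac1{r^2}\int_0^rf(s)\,sds\Big\|_{L^p}\les\|f\|_{L^p},\qquad p=2,4.
\end{equation}

A \emph{regular solution} is a solution of \eqref{SM} on a compact interval $I=[t_-,t_+]$, with values in $\calE_\delta$ and with $\nabla u\in L^\infty(I;H^2)$. The equation then gives $u_t\in L^\infty(I;H^1)$. Data in $\calE_\delta\cap\dot H^3$ generate regular solutions. Indeed, equivariance persists by uniqueness, the energy is conserved, and the pole cannot change because $u(t)-u_0\in L^2$.

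\section{The equation in the Coulomb gauge}

Below the energy $4\pi$ an equivariant map stays in a hemisphere. In this section we use this to write the Coulomb frame explicitly, and we derive all the identities needed later.

\subsection{The Coulomb frame}\label{frame}

Let $u$ be $1$-equivariant with $E(u)\le4\pi(1-\delta)$. We have
\[
|\nabla u|^2=|u_r|^2+\frac{|w|^2}{r^2},\qquad\int_0^\infty|\nabla u|^2rdr\le4(1-\delta).
\]
Hence $w\in\dHe$, and $u_3$ has limits in $\{-1,1\}$ at $0$ and $\infty$. Since $u_r\perp u$,
\[
|\partial_ru_3|\le|w||u_r|\le\tfrac r2|\nabla u|^2,
\]
so the total variation of $u_3$ is at most $2(1-\delta)$. Therefore the two limits agree, and
\begin{equation}\label{hemi}
u_3\ge\delta\qquad\text{for }u\in\calE_\delta .
\end{equation}

For $u\in\calE_\delta$ we use the stereographic coordinate $Z=e^{i\theta}z(r)$, where $z=w/(1+u_3)\in\dHe$ and $|z|<1$. In this chart the metric is $4(1+|Z|^2)^{-2}|dZ|^2$, and $u\,\times$ is multiplication by $i$. The mass and momentum densities are
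\begin{equation}\label{mp}
m=1-u_3=\frac{2|z|^2}{1+|z|^2},\qquad p=\frac{2\Im(\bar zz_r)}{1+|z|^2}.
\end{equation}
By Cauchy--Schwarz $p\in L^1(dr)$, so we may define
\begin{equation}\label{gamma}
\Theta=\int_r^\infty p\,ds,\qquad\gamma=\frac{2e^{i\Theta}}{1+|z|^2}=(2-m)e^{i\Theta}.
\end{equation}
Then
\begin{equation}\label{gammar}
1\le|\gamma|\le2,\qquad\gamma_r=-\frac{2\bar zz_r}{1+|z|^2}\,\gamma .
\end{equation}
The tangent vector $v$ represented in the chart by $e^{i\theta}/\gamma$ has length one, tends to $(e^{i\theta},0)$ at infinity, and is parallel along rays by \eqref{gammar}. Thus $(v,u\times v)$ is the equivariant Coulomb frame. In this frame $u_r$ and $r^{-1}u_\theta$ have the complex coordinates $a$ and $ib$, where
\begin{equation}\label{fields}
a=\gamma z_r,\qquad b=\gamma\frac zr,\qquad\text{and we set}\quad\psi^\pm=a\pm b,\quad\psi=(\psi^+,\psi^-).
\end{equation}
After the exchange of poles these are the fields $\psi^\pm$ of \cite{BIKT2}. Directly from the definitions,
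\begin{equation}\label{alg}
|\nabla u|^2=|a|^2+|b|^2=\tfrac12|\psi|^2,\qquad r^2|b|^2=1-u_3^2=m(2-m),
\end{equation}
\begin{equation}\label{ab}
\partial_r(rb)=u_3a,\qquad ra\bar b=m_r+i(2-m)p.
\end{equation}
In particular $\|\psi\|_{L^2}^2\le8$, and
\begin{equation}\label{mp2}
m=\int_0^r\Re(a\bar b)\,sds,\qquad p=\frac{r\,\Im(a\bar b)}{2-m}.
\end{equation}
Also $r\partial_r(z/r)=\psi^-/\gamma$, so $|b|\le2\int_r^\infty|\psi^-|\,ds/s$. As $\psi^+=\psi^-+2b$, \eqref{hardy} gives
\begin{equation}\label{onefield}
\|\psi\|_{L^4}\les\|\psi^-\|_{L^4}.
\end{equation}

\subsection{The evolution equations}

Now let $u$ be a regular solution. On $r>0$ we have $z\in L^\infty H^3_{loc}$ and $z_t\in L^\infty H^1_{loc}$, so the identities below hold in $L^\infty L^2_{loc}$. The Sobolev embedding, and its radial version applied to $|\nabla u|$ and $|u_t|$, show that
\begin{equation}\label{qual}
|\nabla u|+r^{1/2}\big(|\nabla u|+|u_t|\big)\in L^\infty(I\times\R^2).
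\end{equation}
We use this only qualitatively, mainly to discard boundary terms at $r=0$ and $r=\infty$.

In the chart, \eqref{SM} takes the familiar form
\begin{equation}\label{zeq}
iz_t+\Delta z-\frac z{r^2}=\frac{2\bar z}{1+|z|^2}\Big(z_r^2-\frac{z^2}{r^2}\Big).
\end{equation}
It has the time reversal symmetry $z(t)\to\bar z(-t)$, under which $\psi(t)\to\bar\psi(-t)$. Put
\[
\psi_0=\gamma z_t,\qquad p_0=\frac{2\Im(\bar zz_t)}{1+|z|^2},\qquad q=|a|^2-|b|^2=\Re(\psi^+\overline{\psi^-}).
\]
Multiplying \eqref{zeq} by $\gamma$, and using \eqref{gammar} and then \eqref{ab}, we find
\begin{equation}\label{psi0}
\psi_0=i\Big(a_r+\frac{a-u_3b}r\Big)=i\Big(\partial_r+\frac{1\mp u_3}r\Big)\psi^\pm .
\end{equation}

We first derive the balance laws for $m$ and $p$. By \eqref{psi0} and $\partial_r(rb)=u_3a$,
\[
m_t+i(2-m)p_0=r\psi_0\bar b=i\Big(\frac1r\partial_r(r^2a\bar b)-u_3|\nabla u|^2\Big).
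\]
In view of \eqref{ab}, the real part of this identity is
\begin{equation}\label{mass}
m_t=-\frac1r\partial_r\big(r(2-m)p\big).
\end{equation}
The imaginary part is $(2-m)p_0=\Delta m-u_3|\nabla u|^2$, which we write as
\begin{equation}\label{p0}
p_0=\frac1r\partial_r\Big(\frac{rm_r}{2-m}\Big)-G,\qquad G=\frac{m_r^2}{(2-m)^2}+\frac{u_3|\nabla u|^2}{2-m}.
\end{equation}
Differentiating the definitions of $p$ and $p_0$ gives $\partial_tp-\partial_rp_0=\Im(a\bar\psi_0)$. By \eqref{psi0} and $u_3a=rb_r+b$, the right side equals $-\frac12q_r-q/r$. Hence
\begin{equation}\label{mom}
\partial_tp=\partial_rp_0-\frac1{2r^2}\partial_r(r^2q).
\end{equation}

We turn to the equations for $\psi^\pm$. Integrating \eqref{mom} over $(r,\infty)$ yields
\[
A_0:=-p_0-\Theta_t=-\frac q2+\int_r^\infty q\,\frac{ds}s .
\]
By \eqref{gamma} we have $(\partial_t+iA_0)\gamma=-2\bar zz_t(1+|z|^2)^{-1}\gamma$. Together with \eqref{gammar} this gives
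\[
(\partial_t+iA_0)a=\partial_r\psi_0,\qquad(\partial_t+iA_0)b=\frac{u_3}r\psi_0 .
\]
Therefore, by \eqref{psi0},
\[
(\partial_t+iA_0)\psi^\pm=i\Big(\partial_r\pm\frac{u_3}r\Big)\Big(\partial_r+\frac{1\mp u_3}r\Big)\psi^\pm
=i\Big(\Delta-\frac{(1\mp u_3)^2}{r^2}\pm\Re(a\bar b)\Big)\psi^\pm .
\]
Since $\frac q2\pm\Re(a\bar b)=\frac12|\psi^\pm|^2-r^{-2}(1-u_3^2)$, we arrive at
\begin{equation}\label{system}
(i\partial_t+H^\pm)\psi^\pm=V^\pm\psi^\pm,\qquad V^\pm=-\frac12|\psi^\pm|^2\pm\frac{2m}{r^2}+\int_r^\infty q\,\frac{ds}s .
\end{equation}
From $0\le m\le1$ and $\|q\|_{L^1}\le4$ we obtain the pointwise bound
\begin{equation}\label{Vpoint}
|V^-|\les|\psi^-|^2+r^{-2}.
\end{equation}

The operators $H^+$ and $H^-$ are the Laplacian of $\R^2$ acting on $\Psi^+=\psi^+$ and $\Psi^-=e^{2i\theta}\psi^-$. So \eqref{system} says that $(i\partial_t+\Delta)\Psi^\pm=V^\pm\Psi^\pm$ for $x\ne0$. The right side lies in $L^\infty L^2$ by \eqref{hardy}, \eqref{mp2} and \eqref{qual}. Moreover $\Psi^\pm=\gamma(\partial_{x_1}\mp i\partial_{x_2})Z\in L^\infty H^1(\R^2)$, because $\gamma$ is Lipschitz in $x$. Since $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, the equation holds on the whole plane. Finally $\psi\in C(I;L^2)$ by the next lemma, so Duhamel's formula applies to \eqref{system}.

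\subsection{Comparing maps and fields}

\begin{lema}\label{compare}
For $u,\tilde u\in\calE_\delta$ we have
\[
\|u-\tilde u\|_{\dot H^1}\approx_\delta\|z-\tilde z\|_{\dHe}\approx\|\psi-\tilde\psi\|_{L^2}.
\]
\end{lema}

\begin{proof}
Clearly
\[
\|w-\tilde w\|_{\dHe}\les\|u-\tilde u\|_{\dot H^1}\les\|w-\tilde w\|_{\dHe}+\|m-\tilde m\|_{\dHe}.
\]
Now $w$ and $m$ are smooth functions of $z$. Conversely $z=w/(1+\sqrt{1-|w|^2})$ is a smooth function of $w$ on the disc $|w|^2\le1-\delta^2$. This gives the first equivalence.

For the second, recall that $(a,b)=\gamma\,(z_r,z/r)$ is bounded in $L^2$ and that $1\le|\gamma|\le2$. It is therefore enough to bound
\[
\|\gamma-\tilde\gamma\|_{L^\infty}\les\|m-\tilde m\|_{L^\infty}+\|p-\tilde p\|_{L^1(dr)}
\]
by each of the two distances. By Cauchy--Schwarz, the bound by $\|z-\tilde z\|_{\dHe}$ follows from \eqref{mp}, and the bound by $\|\psi-\tilde\psi\|_{L^2}$ follows from \eqref{mp2}.
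\end{proof}

\section{The Cauchy problem}

In this section we show that an $L^4$ bound for $\psi$ controls everything else.

\subsection{Strichartz estimates}

We use two standard estimates, see \cite{KT}. The first is the Strichartz estimate on $\R^2$. For $t_0\in J$ it reads
\begin{equation}\label{str2}
\|\phi\|_{L^\infty(J;L^2)}+\|\phi\|_{L^4(J)}\les\|\phi(t_0)\|_{L^2}+\|(i\partial_t+H^\pm)\phi\|_{L^{4/3}(J)} .
\end{equation}
The second is the estimate on the line,
\begin{equation}\label{str1}
\|e^{it\partial_x^2}g\|_{L^4(\R;L^\infty(\R))}\les\|g\|_{L^2(\R,dx)}.
\end{equation}
By \eqref{mp2} and \eqref{hardy}, the potentials $V^\pm$ are given by real bilinear expressions in $\psi$ which are bounded from $L^4\times L^4$ to $L^2$. Hence any two regular solutions obey
\begin{equation}\label{cubic}
\|V^\pm\psi^\pm-\tilde V^\pm\tilde\psi^\pm\|_{L^{4/3}(J)}\les\big(\|\psi\|_{L^4(J)}^2+\|\tilde\psi\|_{L^4(J)}^2\big)\|\psi-\tilde\psi\|_{L^4(J)} .
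\end{equation}
This includes the case $\tilde\psi=0$.

\subsection{Consequences of an $L^4$ bound}

\begin{prop}\label{CT}
i) Let $u,\tilde u$ be regular solutions on $I\ni0$ with $\|\psi\|_{L^4(I)}\le S$ and $\|\tilde\psi\|_{L^4(I)}\le S$. Then
\[
\|u-\tilde u\|_{L^\infty(I;\dot H^1)}+\|\psi-\tilde\psi\|_{L^4(I)}\les_{\delta,S}\|u(0)-\tilde u(0)\|_{\dot H^1}.
\]
ii) Let $[0,T_+)$ be the maximal forward lifespan of the solution with data $u_0\in\calE_\delta\cap\dot H^3$, and suppose that $S=\|\psi\|_{L^4([0,T_+))}<\infty$. Then $T_+=\infty$, $u\in L^\infty([0,\infty);\dot H^1\cap\dot H^3)$, and $\psi^\pm$ scatter as $t\to+\infty$.
\end{prop}

\begin{proof}
i) Cut $I$ into $O(1+S^4)$ intervals on which $\psi$ and $\tilde\psi$ are small in $L^4$. On each of them apply \eqref{str2} to $\psi^\pm-\tilde\psi^\pm$, and absorb the nonlinear term by \eqref{cubic}. Iterating from $t=0$ gives
\[
\|\psi-\tilde\psi\|_{L^\infty(I;L^2)}+\|\psi-\tilde\psi\|_{L^4(I)}\les_S\|\psi(0)-\tilde\psi(0)\|_{L^2},
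\]
and Lemma \ref{compare} finishes the proof.

ii) Fix $T_0\in(0,T_+)$ and let $A=\|\nabla u_t\|_{L^\infty([0,T_0];L^2)}$, so that $\|u(h)-u(0)\|_{\dot H^1}\le Ah$ for $0<h\le T_0$. Apply i) to $u$ and $u(\cdot+h)$ on any interval $[0,T]$ with $T<T_+$, divide by $h$, and let $h\to0$. We get
\[
\|\nabla u_t\|_{L^\infty([0,T_+);L^2)}+\|\psi_t\|_{L^4([0,T_+))}\les_{\delta,S}A .
\]
It follows that $\nabla u(t)$ stays bounded in $L^4(\R^2)$, because
\[
\|\psi(t)\|_{L^4}^4\le\|\psi(0)\|_{L^4}^4+4S^3\|\psi_t\|_{L^4([0,T_+))}.
\]
Next write \eqref{SM} as $\Delta u=-u\times u_t-|\nabla u|^2u$ and differentiate. Both $|u_t|$ and $|\nabla u|^2$ are at most $|\Delta u|$, so $|\nabla\Delta u|\les|\nabla u_t|+|\nabla u||\nabla^2u|$. The Gagliardo--Nirenberg inequality for $\|\nabla^2u\|_{L^4}$ gives, for almost every $t$,
\[
\|\nabla^3u\|_{L^2}\les\|\nabla u_t\|_{L^2}+\|\nabla u\|_{L^4}\|\nabla u\|_{L^2}^{1/4}\|\nabla^3u\|_{L^2}^{3/4}.
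\]
Thus $\|\nabla^3u\|_{L^2}\les\|\nabla u_t\|_{L^2}+\|\nabla u\|_{L^4}^4$, which is bounded on $[0,T_+)$.

If $T_+$ were finite, then $u(t)-u_0$ would converge in $H^1$ as $t\to T_+$, since $u_t$ is bounded in $H^1$. The limit map would lie in $\dot H^1\cap\dot H^3$, and Theorem \ref{local} would extend the solution. Hence $T_+=\infty$. Finally $V^\pm\psi^\pm\in L^{4/3}([0,\infty))$ by \eqref{cubic}. By Duhamel's formula and \eqref{str2}, $e^{-itH^\pm}\psi^\pm(t)$ is then Cauchy in $L^2$ as $t\to+\infty$.
\end{proof}

\section{Concentration at the parabolic scale}

In this section and the next, $u$ is a regular solution on $I=[t_-,t_+]$. We introduce the local energy and two free waves,
\[
E_R(t)=\int_0^R|\nabla u(t)|^2rdr\le4,\qquad\ell_\pm(t)=e^{i(t-t_\pm)H^-}\psi^-(t_\pm).
\]
We will show that $\psi^-$ can accumulate $L^4$ norm only through these free waves, or through energy located at the parabolic scale.

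\begin{prop}\label{conc}
There are absolute constants $\eta,c,K>0$ with the following property. If an interval $J\subset I$ satisfies
\begin{equation}\label{unexc}
\|\psi^-\|_{L^4(J)}=\eta,\qquad\|\ell_-\|_{L^4(J)}\le\frac\eta8,\qquad\|\ell_+\|_{L^4(J)}\le\frac\eta8,
\end{equation}
then
\begin{equation}\label{concentrated}
\int_JE_{K|J|^{1/2}}(t)\,dt\ge c|J| .
\end{equation}
\end{prop}

The proof rests on two lemmas, neither of which assumes a bound on any spacetime norm.

\subsection{An estimate away from the origin}

By \eqref{system} and \eqref{Vpoint}, the function $f=r^{1/2}\psi^-$ solves a one dimensional equation with the potential $U=V^-+\frac{15}{4r^2}$, and
\begin{equation}\label{1d}
(i\partial_t+\partial_r^2)f=Uf,\qquad\int_0^\infty|f|^2dr\les1,\qquad\int_R^\infty|U|\,dr\les\frac1R .
\end{equation}
An integrable potential is subcritical on the line. This is the reason for the next bound.

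\begin{lema}\label{ext}
For every interval $J\subset I$ and every $R>0$,
\[
X(J,R):=\|f\|_{L^4(J;L^\infty(R,\infty))}\les\big(1+R^{-2}|J|\big)^{1/4}.
\]
\end{lema}

\begin{proof}
Let $J=[t_1,t_2]$, $\zeta=1-\chi_{R/4}$ and $g=\zeta f$, extended by zero to $r\in\R$. Then
\[
(i\partial_t+\partial_r^2)g=F:=Ug+2\partial_r(\zeta'f)-\zeta''f .
\]
Let $\Pi_+$ and $\Pi_-$ be the Fourier projections of $L^2(\R,dr)$ onto positive and negative frequencies. We solve for the incoming part $\Pi_-g$ starting from $t_1$, and for the outgoing part $\Pi_+g$ starting from $t_2$:
\begin{equation}\label{inout}
\begin{split}
g(t)={}&e^{i(t-t_1)\partial_r^2}\Pi_-g(t_1)+e^{i(t-t_2)\partial_r^2}\Pi_+g(t_2)\\
&-i\int_{t_1}^t\overline{k_{t-s}}*F(s)\,ds+i\int_t^{t_2}k_{s-t}*F(s)\,ds .
\end{split}
\end{equation}
Here, for $s>0$ and $\omega=e^{i\pi/4}$, a rotation of the contour gives
\[
k_s(x)=\frac1{2\pi}\int_0^\infty e^{ix\xi+is\xi^2}d\xi=\frac\omega{2\pi}\int_0^\infty e^{i\omega xy-sy^2}dy .
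\]
Since $|e^{i\omega xy}|=e^{-xy/\sqrt2}$, for $x>0$ we have
\begin{equation}\label{kernel}
|k_s(x)|\les s^{-1/2},\qquad|k_s(x)|\les x^{-1},\qquad|k_s'(x)|\les x^{-2}.
\end{equation}
The first bound holds for all $x$, because $k_s(x)+k_s(-x)$ is the free kernel, of modulus $(4\pi s)^{-1/2}$.

We evaluate \eqref{inout} at $r\ge R$, where $g=f$. The two free terms are bounded by \eqref{str1}. For the term $Ug$ we use the first bound in \eqref{kernel}, the estimate
\[
\|Ug(s)\|_{L^1(dr)}\les R^{-1}\|f(s)\|_{L^\infty(R/4,\infty)},
\]
and Young's inequality in time. The other two terms of $F$ are supported in $[R/4,R/2]$, at least $R/2$ to the left of $r$. We have $\|\zeta'f\|_{L^1(dr)}\les R^{-1/2}$ and $\|\zeta''f\|_{L^1(dr)}\les R^{-3/2}$. After moving the derivative onto the kernel, the last two bounds in \eqref{kernel} show that these terms contribute $O(|J|R^{-5/2})$ pointwise. Altogether,
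\begin{equation}\label{recur}
X(J,R)\les1+\Big(\frac{|J|}{R^2}\Big)^{1/2}X(J,R/4)+\Big(\frac{|J|}{R^2}\Big)^{5/4}.
\end{equation}

For $0<\epsilon<1$ let $B$ be the supremum of $X(J,R)$ over all $R>0$ and $J\subset I$ with $|J|\le\epsilon R^2$. It is finite by \eqref{qual}. For such a pair, cutting $J$ into $16$ equal parts shows that $X(J,R/4)\le2B$. Thus \eqref{recur} gives $B\les1+\epsilon^{1/2}B$, and so $B\les1$ for a small absolute $\epsilon$. A general $J$ is the union of at most $1+|J|/(\epsilon R^2)$ intervals of length at most $\epsilon R^2$, and the lemma follows.
\end{proof}

\subsection{The contribution of the distant past}

\begin{lema}\label{past}
Suppose that $0\in I$, and let
\[
D(t)=\int_{t_-}^0e^{i(t-s)H^-}(V^-\psi^-)(s)\,ds .
\]
Then $|D(t,r)|\les1$ for $t\ge1$ and $r\le1$.
\end{lema}

\begin{proof}
Writing the free propagator of $\R^2$ in polar coordinates, we see that the kernel of $e^{i\tau H^-}$, $\tau>0$, with respect to $\rho\,d\rho$ has modulus
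\[
\frac1{4\pi\tau}\Big|\int_0^{2\pi}e^{2i\theta}e^{-i\frac{r\rho}{2\tau}\cos\theta}d\theta\Big|\les\frac1\tau\min\Big(1,\frac{r\rho}\tau\Big)^2 .
\]
The quadratic gain holds because $e^{2i\theta}$ is orthogonal to $1$ and to $\cos\theta$.

By \eqref{Vpoint} we have $\int_R^{2R}|V^-|\rho\,d\rho\les1$. So for $J\subset I$ with $|J|\le T$, Lemma \ref{ext} gives
\[
\int_J\int_R^{2R}|V^-\psi^-|\,\rho\,d\rho\,ds\les R^{-1/2}T^{3/4}X(J,R)\les\frac{T^{3/4}}{R^{1/2}}+\frac TR .
\]
Split the integral defining $D$ into the regions $T\le t-s\le2T$, $R\le\rho\le2R$, where $T=1,2,4,\dots$ and $R\in2^\Z$. The sum in $R$ is dominated by the terms with $R\approx T/r$, and we obtain
\[
|D(t,r)|\les\sum_T\sum_R\frac1T\min\Big(1,\frac{rR}T\Big)^2\Big(\frac{T^{3/4}}{R^{1/2}}+\frac TR\Big)
\les\sum_T\Big(\frac{r^{1/2}}{T^{3/4}}+\frac rT\Big)\les1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{conc}}

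By scaling and time translation we may take $J=[0,2]$. Reversing time if necessary, which exchanges the roles of $\ell_-$ and $\ell_+$, we may assume that $\|\psi^-\|_{L^4([1,2])}\ge\eta/2$. For $t\in[1,2]$ we write
\[
\psi^-(t)=\ell_-(t)-iD(t)-i\int_0^te^{i(t-s)H^-}(V^-\psi^-)(s)\,ds .
\]
The first term has $L^4$ norm at most $\eta/8$. The last one has $L^4$ norm $O(\eta^3)$ by \eqref{str2}, \eqref{cubic} and \eqref{onefield}. We fix $\eta$ so that this is at most $\eta/8$. By Lemma \ref{past} we can then fix an absolute $\kappa\in(0,1)$ so that $D$ has $L^4$ norm at most $\eta/8$ on $[1,2]\times(0,\kappa)$. Consequently $\psi^-$ has $L^4$ norm at least $\eta/8$ on $[1,2]\times(\kappa,\infty)$.

Now $|\psi^-|^4r=|f|^2|\psi^-|^2$, and $X(J,\kappa)\les1$ by Lemma \ref{ext}. Hence, for every $K\ge1$,
\[
1\les\int_J\int_\kappa^\infty|f|^2|\psi^-|^2drdt\le X(J,\kappa)^2\,\Big\|\int_\kappa^\infty|\psi^-|^2dr\Big\|_{L^2(J,dt)}\les\|E_K\|_{L^2(J,dt)}+\frac1K .
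\]
We fix $K$ large enough to absorb the last term. Since $E_K\le4$, we conclude that $\int_JE_K\,dt\ges1$, which implies \eqref{concentrated}.\qed

\section{Localized mass and momentum}

In this section we prove the a priori bound.

\begin{theo}\label{apriori}
Every regular solution satisfies $\|\psi\|_{L^4(I)}\le\exp\exp(C\delta^{-2})$, where $C$ is an absolute constant.
\end{theo}

\subsection{A virial inequality}

We localize the mass and the momentum by setting
\[
M_R(t)=\int_0^\infty\chi_R^2\,m\,rdr,\qquad P_R(t)=\int_0^\infty\chi_R\,p\,r^2dr .
\]
Their evolution laws combine into a single inequality.

\begin{lema}\label{virial}
For every interval $J\subset I$, every $t_*\in J$ and every $R>0$,
\[
\delta\int_JE_R\,dt\les R\,M_R(t_*)^{1/2}+\int_J(E_{2R}-E_R)^{1/2}dt .
\]
\end{lema}

\begin{proof}
By \eqref{mom}, \eqref{p0} and two integrations by parts,
\[
\frac d{dt}P_R=\int_0^\infty\Big(hG+\frac{h'm_r}{2-m}+\frac r2\chi_R'\,q\Big)rdr,\qquad h=2\chi_R+r\chi_R' .
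\]
For $r\le R$ the expression in parentheses equals $2G$, and $2G\ge\delta|\nabla u|^2$ by \eqref{hemi}. For $r\ge2R$ it vanishes. For $R\le r\le2R$ it is $O(|\nabla u|^2)$, because $|m_r|\le|\nabla u|$, and also $|m_r|\le r|\nabla u|^2$ by \eqref{ab}. Thus
\begin{equation}\label{v1}
\delta\int_JE_R\,dt\les\sup_J|P_R|+\int_J(E_{2R}-E_R)\,dt .
\end{equation}

By \eqref{alg} and \eqref{mp2} we have $|p|\les m^{1/2}|\nabla u|$. Using Cauchy--Schwarz and \eqref{mass}, we get
\[
|P_R|\les R\,M_R^{1/2},\qquad\Big|\frac d{dt}M_R\Big|=\Big|\int_0^\infty2\chi_R\chi_R'(2-m)p\,rdr\Big|\les\frac1RM_R^{1/2}(E_{2R}-E_R)^{1/2}.
\]
Integrating the second bound from $t_*$ and inserting the result in the first gives
\[
\sup_J|P_R|\les R\,M_R(t_*)^{1/2}+\int_J(E_{2R}-E_R)^{1/2}dt .
\]
The lemma now follows from \eqref{v1}, since $E_{2R}-E_R\le4$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

We first turn concentration of energy into concentration of mass. Let $J\subset I$ be any interval satisfying \eqref{concentrated}, and let $N$ be a positive integer. The annuli $R<r<2R$ with $R=2^jK|J|^{1/2}$, $0\le j<N$, are disjoint. So one of these radii satisfies $\int_J(E_{2R}-E_R)\,dt\le4|J|/N$. For this $R$ and any $t_*\in J$, Lemma \ref{virial} and Cauchy--Schwarz give
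\[
\delta|J|\les R\,M_R(t_*)^{1/2}+N^{-1/2}|J| .
\]
We fix $N\approx\delta^{-2}$ large enough to absorb the last term, and set $R_J=2^NK|J|^{1/2}\ge2R$. Then $M_R(t_*)\ges\delta^2|J|^2R_J^{-2}$, and therefore
\begin{equation}\label{massconc}
\frac1{R_J^2}\int_0^{R_J}m(t_*,r)\,rdr\ges\delta^2\,16^{-N}\qquad\text{for every }t_*\in J .
\end{equation}

Now cut $I$ into consecutive intervals $I_1,\dots,I_\nu$ with $\|\psi^-\|_{L^4(I_j)}=\eta$, and a remainder on which this norm is smaller. Call $I_j$ exceptional if it violates \eqref{unexc}. Since $\|\ell_\pm\|_{L^4(\R)}\les1$ by \eqref{str2}, there are $O(1)$ exceptional intervals. The others satisfy \eqref{concentrated} by Proposition \ref{conc}. So does any union of consecutive unexceptional intervals, because $E_R$ is nondecreasing in $R$.

Suppose that $J_0$ is a union of $2^n$ consecutive unexceptional intervals. Split it into two runs of $2^{n-1}$ intervals, and let $J_1$ be the shorter one. Repeating this, we obtain
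\[
J_0\supset J_1\supset\dots\supset J_n,\qquad|J_{j+1}|\le\tfrac12|J_j| ,
\]
and each $J_j$ satisfies \eqref{concentrated}. Pick $t_*\in J_n$ and add up the inequalities \eqref{massconc} for $J_0,\dots,J_n$. For each $r$, the sum of $R_{J_j}^{-2}$ over those $j$ with $R_{J_j}\ge r$ is at most $2r^{-2}$. Also $m\le r^2|b|^2$ by \eqref{alg}. Hence
\[
(n+1)\,\delta^2\,16^{-N}\les\int_0^\infty\frac{m(t_*,r)}{r^2}\,rdr\le\|b(t_*)\|_{L^2}^2\le4 ,
\]
so that $n\le\exp(C\delta^{-2})$.

The unexceptional intervals form $O(1)$ runs, and we have just bounded the number of intervals in each run. After increasing $C$ we get $\nu\le\exp\exp(C\delta^{-2})$. Since $\|\psi^-\|_{L^4(I)}^4\le(\nu+1)\eta^4$, the theorem follows from \eqref{onefield}.\qed

\section{Proof of the main result}

Let $u_0\in\calE_\delta\cap\dot H^3$, and let $u$ be the maximal forward solution provided by Theorem \ref{local}. It is regular on each compact subinterval of $[0,T_+)$, and the bound in Theorem \ref{apriori} does not depend on the subinterval. Thus $\psi\in L^4([0,T_+))$. By Proposition \ref{CT} ii), the solution exists for all $t\ge0$, stays bounded in $\dot H^1\cap\dot H^3$, and scatters. Time reversal gives the same conclusions for $t\le0$. Uniqueness comes from Theorem \ref{local}, and \eqref{explicit} comes from Theorem \ref{apriori} and \eqref{alg}. This proves part i) of Theorem \ref{MT}.

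The estimate \eqref{Lip} is Proposition \ref{CT} i), with $S$ given by Theorem \ref{apriori}. It remains to treat a general $u_0\in\calE_\delta$. Approximate its coordinate $z_0$ in $\dHe$ by functions in $C_c^\infty(0,\infty)$. Since $w$ and $m$ are smooth functions of $z$, this gives $1$-equivariant maps $u_{0,n}\in\dot H^1\cap\dot H^3$ which tend to the north pole at infinity and converge to $u_0$ in $\dot H^1$.

Any sequence with these properties eventually lies in $\calE_{\delta/2}$. By \eqref{Lip} and Lemma \ref{compare}, the coordinates $z_n$ of the corresponding solutions form a Cauchy sequence in $L^\infty(\R;\dHe)$. Hence $u_n$ converges uniformly and in $L^\infty(\R;\dot H^1)$ to a map $u$, which by \eqref{Lip} does not depend on the sequence. This convergence lets us pass to the limit in \eqref{Lip} and in the equation, written as $u_t=\operatorname{div}(u\times\nabla u)$. This proves part ii).\qed

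\begin{thebibliography}{99}

\bibitem{BIKT1} I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru, \emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces}, Ann. of Math. 173 (2011), 1443--1506.

\bibitem{BIKT2} I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru, \emph{Equivariant Schr\"odinger maps in two spatial dimensions}, Duke Math. J. 162 (2013), 1967--2025; arXiv:1112.6122.

\bibitem{BIKT3} I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru, \emph{Equivariant Schr\"odinger maps in two spatial dimensions: the $\mathbb H^2$ target}, Kyoto J. Math. 56 (2016), 283--323.

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

\bibitem{CSU} N.-H. Chang, J. Shatah, K. Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. 53 (2000), 590--602.

\bibitem{CH} P.-H. Chung, D. Han, \emph{Nonscattering relative solitary waves below $4\pi$ for two-dimensional Schr\"odinger maps}, preprint, arXiv:2612.05966.

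\bibitem{En} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. 61 (1978), 285--291.

\bibitem{Gr} M. Grillakis, \emph{On nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 25 (2000), 1827--1844.

\bibitem{GS} M. Grillakis, V. Stefanopoulos, \emph{Lagrangian formulation, energy estimates, and the Schr\"odinger map problem}, Comm. Partial Differential Equations 27 (2002), 1845--1877.

\bibitem{GK} S. Gustafson, E. Koo, \emph{Global well-posedness for 2D radial Schr\"odinger maps into the sphere}, preprint, arXiv:1105.5659.

\bibitem{Ka} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KTV} R. Killip, T. Tao, M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. 11 (2009), 1203--1258.

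\bibitem{Mc} H. McGahagan, \emph{An approximation scheme for Schr\"odinger maps}, Comm. Partial Differential Equations 32 (2007), 375--400.

\bibitem{MRR} F. Merle, P. Rapha\"el, I. Rodnianski, \emph{Blowup dynamics for smooth data equivariant solutions to the critical Schr\"odinger map problem}, Invent. Math. 193 (2013), 249--365.

\bibitem{NSU} A. Nahmod, A. Stefanov, K. Uhlenbeck, \emph{On Schr\"odinger maps}, Comm. Pure Appl. Math. 56 (2003), 114--151.

\bibitem{Pe} G. Perelman, \emph{Blow up dynamics for equivariant critical Schr\"odinger maps}, Comm. Math. Phys. 330 (2014), 69--105.

\bibitem{SSB} P.-L. Sulem, C. Sulem, C. Bardos, \emph{On the continuous limit for a system of classical spins}, Comm. Math. Phys. 107 (1986), 431--454.

\bibitem{Ta} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical non-linear Schr\"odinger equation for radial data}, New York J. Math. 11 (2005), 57--80.

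\bibitem{Wa} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, preprint, arXiv:2611.41180.

\bibitem{We} X. Wei, \emph{Non-scattering Schr\"odinger maps below the harmonic-map energy}, preprint, arXiv:2612.00980.

\end{thebibliography}
\end{document}
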